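\documentclass[reqno,10pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\usepackage[colorlinks]{hyperref}

\newcommand{\R}{\mathbb R}
\newcommand{\df}{{\rm d}}
\newcommand{\Lie}{\mathcal L}
\newcommand{\Jac}{\mathcal R}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}

\title[Wind Riemannian spaceforms]{A short proof of the classification \\ of wind Riemannian spaceforms}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
A {\em wind Riemannian structure (WRS)} is obtained by translating the unit spheres of a Riemannian metric $g_R$ by a vector field $W$ of arbitrary length. Javaloyes and S\'anchez classified the complete simply connected WRS's of constant flag curvature, building on the classifications of Randers and Kropina metrics with this property.

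We give a short proof which assumes neither of those classifications and treats mild, critical and strong wind at once. When a flag is rotated, its curvature is a trigonometric polynomial of degree at most four in the angle. Its fourth harmonic forces $W$ to be conformal, and then its first harmonic forces $W$ to be homothetic. The global result follows because, for homothetic wind, the WRS is complete exactly when $g_R$ is.
\end{abstract}

\maketitle

\section{Introduction}

In Zermelo's navigation problem, an object moves on a Riemannian manifold $(M,g_R)$ with unit speed relative to a wind $W$. Its possible velocities form the hypersurface $\Sigma=S_R+W$ of $TM$, where $S_R$ is the unit sphere bundle. This is the indicatrix of a Randers metric if $|W|_R<1$, and it defines a Kropina metric if $|W|_R=1$. With no restriction on $W$, it is a wind Riemannian structure (WRS) in the sense of Caponio, Javaloyes and S\'anchez \cite{CJS}, who described its geodesics as the light rays of a spacetime $\R\times M$.

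Javaloyes and S\'anchez \cite[Th.~3.12]{JS} determined the complete simply connected WRS's of constant flag curvature (CFC): $g_R$ is a model space and $W$ is Killing, or $g_R$ is Euclidean and $W$ is properly homothetic. The local part of their proof rests on the Randers classification of Bao, Robles and Shen \cite{BRS}, on the observation that the long computations behind it (see \cite{BR}) remain valid for $|W|_R>1$, and on the Kropina classification \cite{YO,YS}. The global part uses a Hopf--Rinow theorem for WRS's, a completeness theorem from \cite{JV}, the flatness of complete manifolds with a properly homothetic field, and the construction of a zero of $W$.

The aim of this note is to prove the same theorem without any of these ingredients. Apart from textbook semi-Riemannian geometry, we use only the Finslerian Jacobi equation and the description of geodesics as light rays. The proof has three steps.
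\begin{enumerate}[(a)]
\item The Jacobi equations of $\Sigma$ and of the spacetime have the same solutions. Comparing them gives a formula with three terms for the flag curvature.
\item Only one of these terms has degree four in the heading of the object, and it is the square of $\Lie_Wg_R$, up to a constant factor. So CFC makes $W$ conformal, and then the Gauss and Codazzi equations make it homothetic.
\item For homothetic $W$, the generator of the geodesic flow of $\Sigma$ is the sum of a lift of $W$ and the generator for $g_R$. Reversing the heading turns this sum into a difference, and the completeness of both yields that of $W$ and $g_R$.
\end{enumerate}

Step (a) has several precedents. Gibbons, Herdeiro, Warnick and Werner \cite{GHWW} deduced from \cite{BRS} that Randers metrics of CFC have conformally flat spacetimes. The closest work is that of Inagaki, Javaloyes and Mar\c cal \cite[Th.~10.4]{IJM}. They obtain the flag curvature for any mild wind from the null curvature of a stationary spacetime, by means of anisotropic conformal changes of Finsler spacetimes. Our Proposition~\ref{p_flag} is a version of their relation for winds of any strength, with a direct proof and with the spacetime curvature left unexpanded. Feng \cite{Feng} also compares Finslerian and Lorentzian Jacobi operators, in order to describe the Randers metrics of scalar flag curvature in dimension $n\geq 3$. The curvature of Zermelo's problem on surfaces was studied by Serres \cite{Serres}. When $W$ is {\em assumed} Killing or homothetic, conceptual computations of the flag curvature through Jacobi fields or fanning curves are given in \cite{FM,JV,XMYZ}; these yield the sufficiency part of the local classification. What is added here is the short proof of necessity in (b) and the completeness argument in (c).

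Section~\ref{s2} collects the definitions and the background to be used. In Section~\ref{s3} we compute the flag curvature (subsection~\ref{s3.1}), deduce the local classification (subsection~\ref{s3.2}) and prove the global one, Theorem~\ref{t_global} (subsection~\ref{s3.3}).

\section{Background on wind Riemannian structures}\label{s2}

Throughout, $M$ is a connected manifold of dimension $n\geq 2$ (so that flags exist), all data are smooth, and $\Sigma=S_R+W$ is a WRS on $M$. The Zermelo data $(g_R,W)$ are determined by $\Sigma$, since $W_p$ is the centre of the ellipsoid $\Sigma_p$. The field $W$ is {\em conformal} if $\Lie_Wg_R=2\mu g_R$ for a function $\mu$. It is {\em $\mu$-homothetic} if $\mu$ is constant, and {\em properly homothetic} if, in addition, $\mu\neq 0$.

\subsection{The conic metrics and their flag curvature}\label{s2.1}
We write the elements of $\Sigma$ as $v=W+u$, with $u\in S_R$. The open subsets
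\[
\Sigma^\pm=\{W+u\in\Sigma:\ \pm(1+g_R(W,u))>0\}
\]
are transverse to the rays from the origin. They are the indicatrices of the conic Finsler metric $F$ and of the Lorentz--Finsler metric $F_l$ of $\Sigma$, respectively \cite[\S 2.1]{JS}. The second one is present only where $|W|_R>1$. By definition, $\Sigma$ has CFC when $F$ and $F_l$ do.

Let $v=W+u\in\Sigma^\pm$, and let $g_v$ be the fundamental tensor of the corresponding metric. The $g_v$-orthogonal complement of $v$ is the tangent space to the indicatrix, that is, the $g_R$-orthogonal complement $u^\perp$ of $u$. For a $g_R$-unit vector $e\in u^\perp$, differentiating $F^2$ (or $F_l^2$) twice along $W+\cos\theta\, u+\sin\theta\, e$ gives $g_v(e,e)=g_v(v,u)\neq0$. So, on $u^\perp$, the tensor $g_v$ is a nonzero multiple of $g_R$.

We need the following standard facts, valid for any conic pseudo-Finsler metric (see \cite{JSo}, or the summary in \cite[\S 2]{IJM}). Along a unit speed geodesic $\gamma$, with $\dot\gamma=W+u$, the Chern connection provides a covariant derivative $D$ and a Jacobi operator $\Jac$, and both preserve the bundle $E=u^\perp$. The solutions of
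\begin{equation}\label{e_jacobi}
D^2J+\Jac J=0
\end{equation}
are, locally, the variational fields of the variations of $\gamma$ by geodesics $\gamma_r$. If $J$ is a section of $E$, the speed of $\gamma_r$ is $1+O(r^2)$, so the $\gamma_r$ can be taken of unit speed. Finally, every flag with flagpole $v=\dot\gamma(0)$ is spanned by $v$ and a $g_R$-unit vector $e\in u^\perp$, and its curvature is
\begin{equation}\label{e_defK}
K_v(e)=\frac{g_v(\Jac e,e)}{g_v(e,e)}=g_R(\Jac e,e).
\end{equation}

\subsection{The associated spacetime}\label{s2.2}
On $\R\times M$, let $t$ be the first coordinate and regard the vectors of $M$ as tangent to the slices $t=$ constant. The spacetime of $\Sigma$ is given by the Lorentzian metric $g$ which induces $g_R$ on the slices and has
\[
N=\partial_t+W
\]
as their unit timelike normal. This is the metric of \cite[\S 2.2]{JS}. The field $\partial_t$ is Killing, and the lightlike vectors with $\df t=1$ are
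\[
L=\partial_t+v=N+u,\qquad v=W+u\in\Sigma .
\]
Let $\nabla$ be the Levi-Civita connection of $g$. We put $R(X,Y)=[\nabla_X,\nabla_Y]-\nabla_{[X,Y]}$ and $R(X,Y,U,V)=g(R(X,Y)U,V)$. Since $g(N,\cdot)=-\df t$, the tensor
\[
B(X,Y)=g(\nabla_XN,Y)=-\operatorname{Hess}t\,(X,Y)
\]
is symmetric, so $2B=\Lie_Ng=\Lie_Wg$. As $N$ is unit and $W$ is tangent to the slices,
\begin{equation}\label{e_B}
B(N,\cdot)=0,\qquad B|_{TM}=\tfrac12\Lie_Wg_R .
\end{equation}

\subsection{Geodesics and completeness}\label{s2.3}
The {\em unit geodesics} of $\Sigma$ are the locally extremizing trajectories of the navigation problem, parametrized by time \cite[\S 2.3]{JS}. We use them only through the following form of Fermat's principle, whose first sentence may be taken as their definition.

\begin{thm}[{\cite[Th.~5.5, Cor.~5.6, Th.~6.3]{CJS}}]\label{t_fermat}
A curve $\gamma$ in $M$ is a unit geodesic of $\Sigma$ if and only if its graph $t\mapsto(t,\gamma(t))$ is a lightlike pregeodesic of $g$. The unit speed geodesics of $F$ and $F_l$ are unit geodesics of $\Sigma$.
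\end{thm}

Hence each $u\in S_R$ determines a unique inextendible unit geodesic $\gamma_u$ with $\dot\gamma_u(0)=W+u$. Since $g$ is invariant under translations in $t$,
\[
\Phi_t(u)=\dot\gamma_u(t)-W
\]
is the local flow of a smooth vector field $Z$ on $S_R$. The WRS is {\em complete} if every $\gamma_u$ is defined on all of $\R$, that is, if $Z$ is a complete vector field.

\section{The classification for constant flag curvature}\label{s3}

\subsection{The flag curvature for an arbitrary wind}\label{s3.1}

\begin{prop}\label{p_flag}
Let $\gamma$ be a unit speed geodesic of $F$ or $F_l$, with velocity $v=W+u$. Put $L=N+u$ and $\sigma=B(u,u)$ along its graph. Then, for every $g_R$-unit vector $e\in u^\perp$,
\begin{align}
K_v(e)&=R(e,L,L,e)+\tfrac12\dot\sigma-\tfrac14\sigma^2 \label{e_K1}\\
&=R(e,L,L,e)+\tfrac12(\nabla_LB)(L,L)+\tfrac34B(u,u)^2. \label{e_K2}
\end{align}
\end{prop}

\begin{proof}
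The graph is a pregeodesic with velocity $L$, so $\nabla_tL$ is a multiple of $L$. Differentiating $g(N,L)=-1$ shows that the factor is $B(L,L)$, which equals $\sigma$ by \eqref{e_B}:
\begin{equation}\label{e_pre}
\nabla_tL=\sigma L .
\end{equation}
Consequently $\dot\sigma=(\nabla_LB)(L,L)+2\sigma^2$, and it suffices to prove \eqref{e_K1}.

The $g$-orthogonal complement of $L$ is $L^\perp=E\oplus\R L$. The operators $\nabla_t$ and $R(\cdot,L)L$ preserve both $L^\perp$ and $\R L$. So they induce a covariant derivative $\bar\nabla$ and an endomorphism $\bar R$ on $E\cong L^\perp/\R L$, and $g_R(\bar Re,e)=R(e,L,L,e)$.

Let $J$ be a section of $E$ solving \eqref{e_jacobi}, and realize it locally by a variation through unit speed geodesics $\gamma_r$. Their graphs have variational field $J$, and all of them satisfy \eqref{e_pre}. Differentiating this equation with respect to $r$ gives
\[
\nabla_t^2J+R(J,L)L=\sigma\nabla_tJ+(\partial_r\sigma)L .
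\]
Thus $\bar\nabla^2J-\sigma\bar\nabla J+\bar RJ=0$ or, completing the square,
\begin{equation}\label{e_square}
\left(\bar\nabla-\tfrac12\sigma\right)^2J+QJ=0,\qquad
Q=\bar R+\left(\tfrac12\dot\sigma-\tfrac14\sigma^2\right){\rm Id}.
\end{equation}
Both $\bar\nabla-\frac12\sigma$ and $D$ are covariant derivatives on $E$, so $\bar\nabla-\frac12\sigma=D+P$ for a field of endomorphisms $P$. Subtracting \eqref{e_jacobi} from \eqref{e_square},
\[
2P\,DJ+\big((DP)+P^2+Q-\Jac\big)J=0 .
\]
At any instant, the values of $J$ and $DJ$ can be prescribed freely in $E$. Hence $P\equiv0$, and then $\Jac=Q$. Now \eqref{e_K1} follows from \eqref{e_defK}.
\end{proof}

The term $\frac12\dot\sigma-\frac14\sigma^2$ is half the Schwarzian derivative of an affine parameter of the light ray with respect to $t$. It is the usual correction for the reparametrization of a Jacobi curve \cite{AZ,AD}, used for homothetic winds in \cite{JV}. The next consequence is known for mild wind; see \cite{CS,HM,IJM}.

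\begin{cor}\label{c_conf}
Assume that $\Lie_Wg_R=2\mu g_R$ for a function $\mu$ on $M$. Let $v=W+u\in\Sigma^\pm$, let $e\in u^\perp$ be $g_R$-unit, and let $K_R(\Pi)$ be the $g_R$-sectional curvature of $\Pi={\rm span}\{u,e\}$. Then
\begin{equation}\label{e_conf}
K_v(e)=K_R(\Pi)-\tfrac14\mu^2-\tfrac12\df\mu(W)-\tfrac32\df\mu(u).
\end{equation}
\end{cor}

\begin{proof}
By \eqref{e_B}, $\nabla_XN=\mu X^\top$, where $X^\top=X-\df t(X)N$. So the Gauss equation of the spacelike slices reads $R(e,u,u,e)=K_R(\Pi)+\mu^2$. Differentiating $\nabla N$ and skew-symmetrizing, the Hessian of $t$ drops out and we get
\[
R(X,Y)N=\alpha(X)Y^\top-\alpha(Y)X^\top,\qquad \alpha=\df\mu+\mu^2\df t .
\]
Therefore, by the symmetries of $R$,
\begin{align*}
R(e,L,L,e)&=R(e,u,u,e)+R(e,N+2u,N,e)\\
&=K_R(\Pi)+\mu^2-\alpha(N+2u)=K_R(\Pi)-\df\mu(W+2u).
\end{align*}
Substitute this in \eqref{e_K1}, together with $\sigma=\mu$ and $\dot\sigma=\df\mu(W+u)$.
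\end{proof}

\subsection{The local classification}\label{s3.2}
The following is \cite[Th.~3.8]{JS}. It contains the characterizations of the Randers \cite{BRS} and Kropina \cite{YO} metrics of CFC.

\begin{thm}\label{t_local}
For a WRS and a constant $\kappa$, the following are equivalent:
\begin{enumerate}[(i)]
\item $F$ has constant flag curvature $\kappa$;
\item $F$ and $F_l$ have constant flag curvature $\kappa$;
\item for some constant $\mu$, the wind is $\mu$-homothetic and $g_R$ has constant curvature $\kappa+\frac14\mu^2$.
\end{enumerate}
\end{thm}

\begin{proof}
Formula \eqref{e_conf} gives $(iii)\Rightarrow(ii)$, and $(ii)\Rightarrow(i)$ is trivial. Assume $(i)$. Fix $p\in M$ and a plane $\Pi\subset T_pM$, choose a $g_R$-orthonormal basis $e_1,e_2$ of $\Pi$ which diagonalizes $B|_\Pi$, and rotate it:
\[
u=\cos\theta\,e_1+\sin\theta\,e_2,\qquad e=-\sin\theta\,e_1+\cos\theta\,e_2 .
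\]
Then $B(u,u)=a+b\cos2\theta$, where $a\pm b$ are the eigenvalues of $B|_\Pi$. Whatever the strength of the wind, $g_R(W,u)\geq0$ for $\theta$ in some interval of length $\pi$. On this interval $v=W+u\in\Sigma^+$, and so $K_v(e)=\kappa$.

Consider the three terms of \eqref{e_K2} as trigonometric polynomials in $\theta$. The first one is quadratic in $e\wedge L=e\wedge N-e_1\wedge e_2$, so its degree is at most $2$. The second one is cubic in $L=N+u$, so its degree is at most $3$. The third one is $\frac34(a+b\cos2\theta)^2$. Thus, on our interval,
\[
\kappa=\tfrac38\,b^2\cos4\theta+(\text{terms of degree at most }3).
\]
A trigonometric polynomial which is constant on an interval is constant, so $b=0$. As $\Pi$ is arbitrary, $B(u,u)$ takes a single value $\mu(p)$ on the unit sphere of $T_pM$. By \eqref{e_B}, $\Lie_Wg_R=2\mu g_R$, and taking the trace shows that $\mu$ is smooth.

Now \eqref{e_conf} applies. Its only term which depends on $\theta$ is $-\frac32\df\mu(u)$, so $\df\mu$ vanishes on $\Pi$. As $p$ and $\Pi$ are arbitrary and $M$ is connected, $\mu$ is constant, and \eqref{e_conf} becomes $K_R(\Pi)=\kappa+\frac14\mu^2$.
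\end{proof}

\begin{rem}
The order of the argument, first conformal and then homothetic, is also that of \cite{BR}. The vanishing of the fourth harmonic plays the role of the polynomial divisibility argument used there.
\end{rem}

\subsection{The global classification}\label{s3.3}
The next result needs no hypothesis on the curvature or on the topology. Formula \eqref{e_geod} in its proof is due to Robles \cite{Robles} for mild wind. For general wind, see \cite[Th.~1.2]{JV}, where the completeness of $\Sigma$ is also deduced from that of $g_R$ and $W$. We include the derivation of both.

\begin{thm}\label{t_compl}
If $W$ is $\mu$-homothetic, then $\Sigma$ is complete if and only if $g_R$ is complete. In this case, $W$ is complete too.
\end{thm}

\begin{proof}
The local flow $\varphi_t$ of $W$ satisfies $\varphi_t^*g_R=e^{2\mu t}g_R$. The map $\Psi(t,p)=(t,\varphi_t(p))$ preserves the slices and sends $\partial_t$ to $N$, so
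\[
\Psi^*g=-\df t^2+e^{2\mu t}g_R=e^{2\mu t}(-\df s^2+g_R),\qquad s(t)=\int_0^te^{-\mu\tau}\df\tau .
\]
Lightlike pregeodesics are conformally invariant. Hence, if $c_u$ is the inextendible $g_R$-geodesic with initial velocity $u\in S_R$, Theorem~\ref{t_fermat} gives, for small $|t|$,
\begin{equation}\label{e_geod}
\gamma_u(t)=\varphi_t\big(c_u(s(t))\big).
\end{equation}

Suppose for the moment that $W$ is complete. Then $\Psi$ is a diffeomorphism of $\R\times M$, and each side of \eqref{e_geod} is defined exactly when the other one is. So $\Sigma$ is complete if and only if every $c_u$ is defined on $s(\R)$. This interval contains $[0,\infty)$ or $(-\infty,0]$, and $c_{-u}(s)=c_u(-s)$. Thus the last condition is the completeness of $g_R$. It remains to see that each of the two hypotheses makes $W$ complete.

Let $g_R$ be complete. The integral curve of $W$ through $p$ has speed $e^{\mu t}|W_p|_R$, so it stays in a compact set during any bounded time. Hence $W$ is complete.

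Let $\Sigma$ be complete. On $S_R$, let $G$ be the generator of the geodesic flow of $g_R$, and let $\hat W$ be the generator of the local flow $\hat\varphi_t=e^{-\mu t}\df\varphi_t$. Since $\hat W$ projects onto $W$, it is enough to show that $\hat W$ is complete. Differentiating \eqref{e_geod} gives $\Phi_t(u)=\hat\varphi_t(\dot c_u(s(t)))$, so
\[
Z=\hat W+G .
\]
This field is complete by hypothesis. The map $u\mapsto-u$ preserves $\hat W$ and reverses $G$, so
\[
Z'=\hat W-G=Z-2G
\]
is complete as well. As $\varphi_t$ sends unit speed geodesics of $g_R$ to geodesics of speed $e^{\mu t}$, we have $(\hat\varphi_t)_*G=e^{\mu t}G$. Hence $[Z,G]=[\hat W,G]=-\mu G$, which integrates to $(\Phi_t)_*G=e^{\mu t}G$. Therefore
\[
(\Phi_t)_*Z'=Z-2e^{\mu t}G\qquad\text{for all }t\in\R .
\]
If $\mu\neq0$, choose $t$ with $e^{\mu t}=\frac12$. Then $\hat W=(\Phi_t)_*Z'$ is the image of a complete field under a diffeomorphism, so it is complete. If $\mu=0$, the flows of $Z$ and $Z'$ commute, and their composition is a global flow for $Z+Z'=2\hat W$.
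\end{proof}

\begin{rem}
The final step proves by hand a two-dimensional case of a theorem of Palais \cite{Palais}: a finite-dimensional Lie algebra generated by complete vector fields consists of complete vector fields. Completeness in both time directions is essential in Theorem~\ref{t_compl}. The Funk metric, given by $W_x=-x$ on the open Euclidean unit ball, is forward complete, while its $g_R$ is incomplete.
\end{rem}

The classification of \cite[Th.~3.12]{JS} now follows.

\begin{thm}\label{t_global}
A WRS on a simply connected manifold $M$ is complete and has constant flag curvature if and only if its Zermelo data are of one of the following mutually exclusive types:
\begin{enumerate}[(i)]
\item $(M,g_R)$ is a round sphere, a Euclidean space or a hyperbolic space, and $W$ is a Killing field;
\item $(M,g_R)$ is a Euclidean space and $W$ is $\mu$-homothetic with $\mu\neq0$.
\end{enumerate}
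The flag curvature equals the curvature of $g_R$ in case $(i)$, and $-\frac14\mu^2$ in case $(ii)$.
\end{thm}

\begin{proof}
Data of either type give a WRS with the stated flag curvature by Theorem~\ref{t_local}, and it is complete by Theorem~\ref{t_compl}.

Conversely, let $\Sigma$ be complete with CFC. By Theorem~\ref{t_local}, $g_R$ has constant curvature $k$ and $W$ is $\mu$-homothetic. By Theorem~\ref{t_compl}, $g_R$ and $W$ are complete. So $(M,g_R)$ is the model space of curvature $k$, by the Killing--Hopf theorem \cite[Ch.~8]{ONeill}. If $\mu=0$, we are in case $(i)$. If $\mu\neq0$, the metric $\varphi_1^*g_R=e^{2\mu}g_R$ has curvature both $k$ and $e^{-2\mu}k$. Hence $k=0$, and we are in case $(ii)$. The cases are exclusive because $\Sigma$ determines $(g_R,W)$, and therefore $\mu$.
\end{proof}

\end{document}
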